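\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HI}{H^\infty}
\newcommand{\Ha}{\mathcal{H}^\alpha}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\br}[1]{\langle #1\rangle}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[H\"ormander calculus by transference]{H\"ormander functional calculus from square functions: a short proof by transference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A60, 42B15, 46B09}
\keywords{Functional calculus, Square functions, H\"ormander spectral multipliers, Transference}

\begin{document}

\begin{abstract}
Kriegler proved that a $0$-sectorial operator $A$ with bounded $\HI$ calculus, on a space $X$ with property $(\alpha)$, has a matricially $\gamma$-bounded H\"ormander calculus if and only if its imaginary powers satisfy a square function estimate. We give a short proof. The square function embeds $X$ into $\gamma(W,X)$, where $W$ is a Sobolev space, and turns $f(A)$ into composition with the operator of multiplication by $f$ on $W$. The multiplier estimate thus takes place in a Hilbert space. The argument also shows that the square function estimate gives a bounded H\"ormander calculus without property $(\alpha)$.
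\end{abstract}

\maketitle

\section{Introduction}\label{Sec Intro}

By H\"ormander's multiplier theorem \cite{Hor}, $f(-\Delta)$ is bounded on $L^p(\R^d)$, $1<p<\infty$, when the dyadic pieces of $f$ have more than $d/2$ derivatives in $L^2$, uniformly after rescaling. This condition is expressed by the following spaces.

Fix $\alpha>\frac12$ and write $\br{t}=(1+t^2)^{1/2}$. For a function $h$ on $(0,\infty)$, let $\hat h$ be the Fourier transform of $h\circ\exp$, normalized so that $h(\lambda)=\int_\R\hat h(t)\lambda^{it}\,dt$. Let $W$ be the Hilbert space of all $h$ with
\[ \|h\|_W=\|\br{t}^\alpha\hat h(t)\|_{L^2(\R)}<\infty .\]
Choose $\phi_0\in C_c^\infty(\frac12,2)$ such that the functions $\phi_k=\phi_0(2^{-k}\cdot)$, $k\in\Z$, add up to $1$. The H\"ormander algebra $\Ha$ consists of all $f$ with
\[ \|f\|_{\Ha}=\sup_{k\in\Z}\|\phi_kf\|_W<\infty .\]

Now replace $-\Delta$ by a $0$-sectorial operator $A$ on a complex Banach space $X$, and consider the square function estimate
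\begin{equation}\label{SF}
\|\br{t}^{-\alpha}A^{it}x\|_{\gamma(\R,X)}\le C\|x\|\qquad(x\in X).
\end{equation}
For $X=L^p$, $p<\infty$, the left side is equivalent to $\|(\int_\R|\br{t}^{-\alpha}A^{it}x|^2dt)^{1/2}\|_p$. Our purpose is to give a simple proof of the following result of Kriegler \cite[Theorem 1.1]{Kr}. The terminology is recalled in Section \ref{Sec Prelims}.

\begin{thm}\label{Thm Main}
Suppose that $X$ has property $(\alpha)$, that $A$ is $0$-sectorial with a bounded $\HI(\Sigma_\omega)$ calculus for some $\omega\in(0,\pi)$, and that $\alpha>\frac12$. The following are equivalent.
\begin{enumerate}
\item $A$ satisfies \eqref{SF}.
\item There is a matricially $\gamma$-bounded homomorphism $u:\Ha\to B(X)$ with $u(f)=f(A)$ for all $f\in\HI(\Sigma_\omega)$.
\end{enumerate}
\end{thm}

The proof of $(1)\Rightarrow(2)$ in \cite{Kr} first estimates the calculus on $W$ and then adds up the operators $(\phi_kf)(A)$. For this it needs a Paley--Littlewood decomposition of $X$, which is reached through a reduction of the angle, $\gamma$-bounds for the semigroup and for the resolvent, and an intermediate Mihlin calculus. Kriegler and Weis later proved a localization principle \cite[Section 5]{KrW1} which passes from an $R$-bounded Sobolev calculus to an $R$-bounded H\"ormander calculus by means of the $\HI$ calculus; see also \cite{KrW2,Pan}. That principle concerns $R$-bounds rather than matricial bounds. It again localizes on $X$, using a core on which $f(A)$ is defined beforehand.

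In the present proof the operator $f(A)$ is never cut into pieces. We read \eqref{SF} as the boundedness of
\[ J:X\to\gamma(W,X),\qquad (Jx)(h)=h(A)x .\]
The $\HI$ calculus shows that $J$ is also bounded below. If $M_f$ is multiplication by $f$ on $W$, then the rule $h(A)f(A)=(hf)(A)$ says that
\begin{equation}\label{Idea}
J(f(A)x)=(Jx)\circ M_f .
\end{equation}
This one identity defines $f(A)$ for $f\in\Ha$, shows that the calculus is multiplicative, and bounds it by $\|M_f\|$. The same identity applies to matrices of functions. No $\gamma$-bounded family of operators and no auxiliary unbounded calculus is needed. In this implication property $(\alpha)$ is used only once, for the passage to matrices. As a by-product, \eqref{SF} and a bounded $\HI$ calculus give a bounded $\Ha$ calculus on every Banach space (Proposition \ref{Prop Calculus}).

The ingredients have a history. Comparing a square function of $f(A)x$ with one of $x$ goes back to Stein's proof of the multiplier theorem \cite[Chapter IV]{Ste}. Embeddings into $\gamma$-spaces are used for dilation and transference in \cite{KaW2,FrW,Haa,Kr1}, and \eqref{Idea} is an instance of what Haak and Haase \cite{HaHa} call subordination. The lower bound for $J$ uses the usual randomization of the $\HI$ calculus \cite{CDMY,KaW}. The boundedness of $M_f$ for scalar $f\in\Ha$ is a theorem of Strichartz \cite{Str}; we prove the matrix version that we need. The calculus on $W$ and the test on columns which gives $(2)\Rightarrow(1)$ are as in \cite{Kr,KrW2}. Our contribution is to prove Theorem \ref{Thm Main} through \eqref{Idea}. No result of \cite{Kr,KrW1,KrW2} is assumed.

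Section \ref{Sec Prelims} fixes the definitions and lists the standard facts that we use. The embedding $J$ is the subject of Section \ref{Sec Embedding}, and Theorem \ref{Thm Main} is proved in Section \ref{Sec Calculus}. Section \ref{Sec Extensions} contains two complements. The proofs of two elementary lemmas are in Section \ref{Sec Lemmas}.

\section{Preliminaries on Function spaces, Square functions and Functional calculus}\label{Sec Prelims}

Constants implicit in $\lesssim$ and $\cong$ never depend on the size $n$ of a matrix.

\subsection*{Function spaces and matrix norms}

Since $\alpha>\frac12$, we have $\|h\|_\infty\le\|\hat h\|_1\lesssim\|h\|_W$, and $W$ is an algebra with continuous multiplication. Its norm is dilation invariant, and compactly supported functions are dense in it. Leibniz' rule and interpolation give, for smooth $m$,
\begin{equation}\label{Smooth}
\|mh\|_W\lesssim\max_{0\le j\le\lceil\alpha\rceil}\|(m\circ\exp)^{(j)}\|_\infty\,\|h\|_W .
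\end{equation}
In particular $W\hookrightarrow\Ha$. Together with Cauchy's estimates, \eqref{Smooth} also shows that $\HI(\Sigma_\sigma)\hookrightarrow\Ha$ for every sector $\Sigma_\sigma=\{z\ne0:|\arg z|<\sigma\}$, $0<\sigma<\pi$.

Elements of $\C^n$ and of the Hilbert sum $W^n$ are written as rows. The row operator space norm of a matrix $F=[f_{ij}]\in M_n(W)$ is
\[ \|F\|_r=\Bigl\|\Bigl[\sum_l(f_{il}|f_{jl})_W\Bigr]_{i,j}\Bigr\|_{M_n}^{1/2}
=\sup\bigl\{\|\xi F\|_{W^n}:\ \xi\in\C^n,\ |\xi|\le1\bigr\}.\]
The two expressions agree, as one sees by expanding $\|\xi F\|^2_{W^n}$. Following \cite{Kr}, we put $\|F\|_{M_n(\Ha)}=\sup_k\|\phi_kF\|_r$ for $F\in M_n(\Ha)$.

\subsection*{Gaussian sums and square functions}

The letters $\gamma_i,\gamma'_m,\gamma_{im}$ denote independent standard complex Gaussian variables; real ones would give equivalent norms. For a random vector $Z$ in a Banach space we write $\|Z\|_2=(\E\|Z\|^2)^{1/2}$. A linear map $u:\Ha\to B(X)$ is \emph{matricially $\gamma$-bounded} if
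\begin{equation}\label{Mat}
\Bigl\|\sum_{i,j=1}^n\gamma_i\,u(f_{ij})x_j\Bigr\|_2\lesssim\|F\|_{M_n(\Ha)}\Bigl\|\sum_{j=1}^n\gamma_jx_j\Bigr\|_2
\end{equation}
for all $n$, all $F=[f_{ij}]\in M_n(\Ha)$ and all $x_j\in X$. The space $X$ has \emph{property $(\alpha)$} if, for finite families in $X$,
\begin{equation}\label{Alpha}
\Bigl\|\sum_{i,m}\gamma_i\gamma'_mx_{im}\Bigr\|_2\cong\Bigl\|\sum_{i,m}\gamma_{im}x_{im}\Bigr\|_2 .
\end{equation}

Let $H$ be a separable Hilbert space with orthonormal basis $(e_m)$. Then $\gamma(H,X)$ is the Banach space of all $T\in B(H,X)$ for which $\sum_m\gamma_mTe_m$ converges in $L^2$, with $\|T\|_\gamma=\|\sum_m\gamma_mTe_m\|_2$. This does not depend on the basis, and $\|T\|\le\|T\|_\gamma$. We use three facts; see \cite[Sections 7.5 and 9.1]{HNVW} or \cite{vN} for background.
\begin{enumerate}
\item[(G1)] (Ideal property.) If $T\in\gamma(H,X)$ and $K:H_1\to H$ is a bounded operator between separable Hilbert spaces, then $TK\in\gamma(H_1,X)$ and $\|TK\|_\gamma\le\|T\|_\gamma\|K\|$.
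\item[(G2)] If $X$ has property $(\alpha)$, it does not contain $c_0$. By the theorem of Hoffmann-J\o rgensen and Kwapie\'n, an operator $T\in B(H,X)$ then lies in $\gamma(H,X)$ as soon as $\sup_n\|\sum_{m\le n}\gamma_mTe_m\|_2<\infty$, and this supremum is $\|T\|_\gamma$.
\item[(G3)] For $T_1,\dots,T_n\in\gamma(H,X)$ let $[T_1,\dots,T_n]:H^n\to X$ be the operator $(h_i)\mapsto\sum_iT_ih_i$. If $X$ has property $(\alpha)$, then
\[ \Bigl(\E\Bigl\|\sum_i\gamma_iT_i\Bigr\|_\gamma^2\Bigr)^{1/2}\cong\|[T_1,\dots,T_n]\|_{\gamma(H^n,X)} .\]
This is \eqref{Alpha} for $x_{im}=T_ie_m$, $m\le N$, in the limit $N\to\infty$.
\end{enumerate}
A continuous function $\varphi:\R\to X$ belongs to $\gamma(\R,X)$ if $x'\circ\varphi\in L^2(\R)$ for all $x'\in X'$ and the Pettis integral operator $\kappa\mapsto\int\kappa(t)\varphi(t)\,dt$ lies in $\gamma(L^2(\R),X)$. Its norm is the $\gamma$-norm of that operator.

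\subsection*{Sectorial operators and the $\HI$ calculus}

A closed operator $A$ with dense domain and dense range is \emph{$0$-sectorial} if its spectrum lies in $[0,\infty)$ and $\mu(\mu-A)^{-1}$ is bounded for $\mu\ne0$ outside each sector $\Sigma_\sigma$. Let $\HI_0(\Sigma_\sigma)$ consist of those $f\in\HI(\Sigma_\sigma)$ with $|f(z)|\lesssim\min(|z|,|z|^{-1})^\delta$ for some $\delta>0$. For such $f$ one sets
\begin{equation}\label{Cauchy}
f(A)=\frac1{2\pi i}\int_{\partial\Sigma_{\sigma/2}}f(\mu)(\mu-A)^{-1}d\mu .
\end{equation}
The $\HI(\Sigma_\sigma)$ calculus is \emph{bounded} if $\|f(A)\|\lesssim\sup_{\Sigma_\sigma}|f|$ for these $f$. It then extends to a bounded unital homomorphism $\HI(\Sigma_\sigma)\to B(X)$ which sends $(1+\lambda)^{-1}$ to $(1+A)^{-1}$ and satisfies the \emph{Convergence Lemma} \cite[Lemma 2.1]{CDMY}: if $f_N\to f$ boundedly and pointwise on $\Sigma_\sigma$, then $f_N(A)x\to f(A)x$ for all $x\in X$.

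From now on $A$ is $0$-sectorial with a bounded $\HI(\Sigma_\omega)$ calculus. The Convergence Lemma shows that $t\mapsto A^{it}x$ is continuous. Put $\Ec=W\cap\HI(\Sigma_\omega)$. The following form of Mellin inversion is proved in Section \ref{Sec Lemmas}.

\begin{lem}\label{Lem Mellin}~
\begin{enumerate}
\item If $h\in W$ and $\hat h$ has compact support, then $h\in\Ec$ and
\[ h(A)x=\int_\R\hat h(t)A^{it}x\,dt\qquad(x\in X).\]
In particular, the algebra $\Ec$ is dense in $W$.
\item For every $h\in\Ec$ there are functions $h_N$ as in (1) such that $h_N\to h$ in $W$ and $h_N(A)\to h(A)$ strongly.
\end{enumerate}
\end{lem}

\section{Square function estimate and embedding into $\gamma(W,X)$}\label{Sec Embedding}

In this section $X$ is any Banach space and \eqref{SF} is assumed. For $h\in W$ and $x\in X$ we define, by a Pettis integral,
\[ \Phi(h)x=(Jx)(h)=\int_\R\hat h(t)A^{it}x\,dt .\]
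The map $h\mapsto\br{t}^\alpha\hat h$ is unitary from $W$ onto $L^2(\R)$. Hence \eqref{SF} says that $Jx\in\gamma(W,X)$ and $\|Jx\|_\gamma\le C\|x\|$. In particular, $\Phi:W\to B(X)$ is bounded. By Lemma \ref{Lem Mellin}, $\Phi(h)=h(A)$ for $h\in\Ec$. As $\Ec$ is a dense subalgebra, $\Phi$ is multiplicative on $W$.

\begin{prop}\label{Prop Embedding}
We have $\|Jx\|_\gamma\cong\|x\|$ for $x\in X$. Moreover, the vectors $\Phi(r)y$ with $r\in W$ and $y\in X$ are dense in $X$.
\end{prop}

\begin{proof}
Let $g(\lambda)=\lambda^{1/2}/(1+\lambda)$ and $g_k=g(2^k\cdot)$. Since $g(e^s)=(2\cosh\frac s2)^{-1}$ is a Schwartz function, the $g_k$ belong to $\Ec$ and
\[ |(g_k|g_l)_W|=\Bigl|\int_\R2^{i(k-l)t}\br{t}^{2\alpha}|\hat g(t)|^2dt\Bigr|\lesssim\br{k-l}^{-2}.\]
So their Gram matrix is bounded on $\ell^2(\Z)$, that is, $\|\sum_ka_kg_k\|_W\lesssim\|a\|_{\ell^2}$. Let all sums below run from $-N$ to $N-1$. Applying (G1) to $Jx$ and the operator $a\mapsto\sum_ka_kg_k$, we get, uniformly in $N$,
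\begin{equation}\label{Bessel}
\Bigl\|\sum_k\gamma_kg_k(A)x\Bigr\|_2\lesssim\|Jx\|_\gamma .
\end{equation}
Next, the sum
\[ r_N(\lambda):=\frac1{\sqrt2}\sum_kg_{k+1}(\lambda)g_k(\lambda)=\frac1{1+2^{-N}\lambda}-\frac1{1+2^N\lambda}\]
telescopes as indicated. It tends to $1$ boundedly and pointwise on $\Sigma_\omega$. Thus $\Phi(r_N)x=r_N(A)x\to x$, which proves the density statement.

Consider the random function $b=\sum_l(\overline{\gamma_l}/|\gamma_l|)\,g_{l+1}$. On $\Sigma_\omega$ we have $|g(z)|\lesssim\min(|z|,|z|^{-1})^{1/2}$, so $\sum_{l\in\Z}|g_l|$ is bounded there. Hence $\|b(A)\|\lesssim1$, uniformly in $N$ and in the values of the $\gamma_l$. By independence,
\[ \E\Bigl[b(A)\sum_k\gamma_kg_k(A)x\Bigr]=\sqrt2\,(\E|\gamma_0|)\,r_N(A)x .\]
Now \eqref{Bessel} gives $\|r_N(A)x\|\lesssim\|Jx\|_\gamma$, and we let $N\to\infty$.
\end{proof}

\section{The H\"ormander calculus}\label{Sec Calculus}

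The only information needed about $\Ha$ is that it acts on $W$ by multiplication. The next lemma involves neither $A$ nor $X$, and is proved in Section \ref{Sec Lemmas}.

\begin{lem}\label{Lem Multiplier}
For $F=[f_{ij}]\in M_n(\Ha)$, the operator
\[ M_F:W^n\to W^n,\qquad h\mapsto hF=\Bigl(\sum_ih_if_{ij}\Bigr)_{j=1}^n,\]
is well defined, and $\|M_F\|\lesssim\|F\|_{M_n(\Ha)}$.
\end{lem}

\begin{prop}\label{Prop Calculus}
Let $X$ be any Banach space and assume \eqref{SF}. Then the $\HI(\Sigma_\omega)$ calculus has a unique extension to a bounded homomorphism $u:\Ha\to B(X)$. It is determined by
\begin{equation}\label{Intertwine}
\Phi(h)u(f)=\Phi(hf)\qquad(h\in W,\ f\in\Ha).
\end{equation}
\end{prop}

\begin{proof}
By (G1) and Lemma \ref{Lem Multiplier} with $n=1$, the formula $R_fT=TM_f$ defines a bounded unital homomorphism $f\mapsto R_f$ from the commutative algebra $\Ha$ into $B(\gamma(W,X))$. For $r,h\in W$ we have $\Phi(fh)\Phi(r)=\Phi(h)\Phi(fr)$, which means that
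\[ R_fJ\,\Phi(r)y=J\,\Phi(fr)y\qquad(y\in X).\]
By Proposition \ref{Prop Embedding}, $J(X)$ is closed and the vectors $\Phi(r)y$ are dense. So $R_f$ leaves $J(X)$ invariant, and
\[ u(f)=J^{-1}R_fJ \]
is a bounded unital homomorphism. Evaluating $Ju(f)x=R_fJx$ at $h$ gives \eqref{Intertwine}. Since $J$ is injective, $u(f)$ is the only operator satisfying \eqref{Intertwine}.

If $f\in\HI(\Sigma_\omega)$ and $h\in\Ec$, then $hf\in\Ec$, so $\Phi(h)f(A)=(hf)(A)=\Phi(hf)$. By density this holds for all $h\in W$. Hence $u(f)=f(A)$. Finally, any bounded homomorphism on $\Ha$ which extends the $\HI$ calculus agrees with $\Phi$ on $\Ec$, hence on $W$. It therefore satisfies \eqref{Intertwine} and equals $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm Main}]
$(1)\Longrightarrow(2)$. Take $u$ from Proposition \ref{Prop Calculus}. Let $F=[f_{ij}]\in M_n(\Ha)$, $x_1,\dots,x_n\in X$, and $y_i=\sum_ju(f_{ij})x_j$. For $h\in W^n$, \eqref{Intertwine} gives
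\[ \sum_i\Phi(h_i)y_i=\sum_j\Phi\Bigl(\sum_ih_if_{ij}\Bigr)x_j .\]
In other words, $[Jy_1,\dots,Jy_n]=[Jx_1,\dots,Jx_n]\,M_F$. Proposition \ref{Prop Embedding} and (G3) show that
\[ \Bigl\|\sum_i\gamma_iz_i\Bigr\|_2\cong\|[Jz_1,\dots,Jz_n]\|_\gamma\qquad(z_1,\dots,z_n\in X).\]
Therefore, by (G1) and Lemma \ref{Lem Multiplier},
\[ \Bigl\|\sum_i\gamma_iy_i\Bigr\|_2\cong\|[Jx_1,\dots,Jx_n]\,M_F\|_\gamma
\lesssim\|F\|_{M_n(\Ha)}\Bigl\|\sum_j\gamma_jx_j\Bigr\|_2 .\]
This is \eqref{Mat}.

\medskip\noindent
$(2)\Longrightarrow(1)$. Let $(e_m)$ be an orthonormal basis of $W$, and let $F\in M_n(W)$ have first column $(e_1,\dots,e_n)^T$ and zeros elsewhere. By \eqref{Smooth},
\[ \|\xi\,\phi_kF\|_{W^n}=\Bigl\|\phi_k\sum_i\xi_ie_i\Bigr\|_W\lesssim|\xi| ,\]
so $\|F\|_{M_n(\Ha)}\lesssim1$. Applying \eqref{Mat} to $(x,0,\dots,0)$ gives $\|\sum_{i\le n}\gamma_iu(e_i)x\|_2\lesssim\|x\|$. By (G2), the bounded operator $T:W\to X$, $h\mapsto u(h)x$, satisfies $\|T\|_\gamma\lesssim\|x\|$.

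Let $U:L^2(\R)\to W$ be the unitary operator with $\widehat{U\kappa}=\br{t}^{-\alpha}\kappa$. If $\kappa$ has compact support, Lemma \ref{Lem Mellin}(1) yields
\[ TU\kappa=\int_\R\kappa(t)\br{t}^{-\alpha}A^{it}x\,dt .\]
Pairing with $x'\in X'$ and taking the supremum over such $\kappa$ of norm one shows that $t\mapsto\br{t}^{-\alpha}x'(A^{it}x)$ is square integrable. By density the formula then holds for all $\kappa\in L^2(\R)$. Since $\|TU\|_\gamma\lesssim\|x\|$, this is \eqref{SF}.
\end{proof}

\section{Extensions}\label{Sec Extensions}

\begin{rem}[All angles]
The homomorphism $u$ of Proposition \ref{Prop Calculus} extends the $\HI(\Sigma_\sigma)$ calculus for every $\sigma\in(0,\pi)$. To see this, let $\rho_\mu(\lambda)=(\mu-\lambda)^{-1}$ for $\mu\notin[0,\infty)$. Apply $u$ to the identity
\[ \rho_\mu(\lambda)\Bigl(\frac{\mu+1}{1+\lambda}-1\Bigr)=\frac1{1+\lambda}.\]
This gives $u(\rho_\mu)(\mu-A)(1+A)^{-1}=(1+A)^{-1}$, whence $u(\rho_\mu)=(\mu-A)^{-1}$. For $f\in\HI_0(\Sigma_\sigma)$, the Cauchy integral $f=\frac1{2\pi i}\int_{\partial\Sigma_{\sigma/2}}f(\mu)\rho_\mu\,d\mu$ converges in $\HI(\Sigma_{\sigma/4})$, and so in $\Ha$. Thus $u(f)=f(A)$ by \eqref{Cauchy}, and the $\HI(\Sigma_\sigma)$ calculus is bounded. Proposition \ref{Prop Calculus} now applies with $\sigma$ in place of $\omega$. It produces the same $u$, because \eqref{Intertwine} does not involve the angle.
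\end{rem}

\begin{rem}[The matrix norms]
Testing $M_F$ on $h=\phi_k\xi$ gives $\|F\|_{M_n(\Ha)}\le\|\phi_0\|_W\|M_F\|$. With Lemma \ref{Lem Multiplier} we obtain $\|F\|_{M_n(\Ha)}\cong\|M_F\|$, uniformly in $n$. This explains the operator space structure in Theorem \ref{Thm Main}: it is the one that $\Ha$ carries as an algebra of right multipliers of $W$.
\end{rem}

\section{Proofs of Lemmas \ref{Lem Mellin} and \ref{Lem Multiplier}}\label{Sec Lemmas}

\begin{proof}[Proof of Lemma \ref{Lem Mellin}]
(1) Let $\hat h$ be supported in $[-R,R]$. For $|t|\le R$ and $\lambda\in\Sigma_\omega$ we have $|\lambda^{it}|\le e^{\omega R}$, so $h(\lambda)=\int\hat h(t)\lambda^{it}dt$ defines an element of $\HI(\Sigma_\omega)$. If $\hat h$ is continuous, the Riemann sums of this integral converge boundedly and pointwise on $\Sigma_\omega$, and the Convergence Lemma gives the formula for $h(A)x$. The general case follows, since both sides depend continuously on $\hat h\in L^1[-R,R]$.

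(2) Take the Fej\'er means
\[ h_N(\lambda)=\int_\R h(e^{-s/N}\lambda)\,\frac{1-\cos s}{\pi s^2}\,ds\qquad(\lambda\in\Sigma_\omega).\]
Then $\hat h_N(t)=(1-|t|/N)_+\hat h(t)$, so $h_N\to h$ in $W$. Also $h_N\to h$ boundedly and pointwise on $\Sigma_\omega$, so the Convergence Lemma applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem Multiplier}]
We first show that
\begin{equation}\label{Product}
\|hG\|_{W^n}\lesssim\|h\|_{W^n}\|G\|_r\qquad(h\in W^n,\ G\in M_n(W)).
\end{equation}
Let $w(t)=\br{t}^{-2\alpha}$, which is integrable. One of $|s|$ and $|t-s|$ is at least $|t|/2$, so $w(s)w(t-s)\lesssim w(t)(w(s)+w(t-s))$. Hence $w*w\lesssim w$. As $\widehat{hG}=\hat h*\hat G$, the Cauchy--Schwarz inequality gives
\[ \frac{|\widehat{hG}(t)|^2}{w(t)}\lesssim\int_\R\frac{|\hat h(s)\hat G(t-s)|^2}{w(s)w(t-s)}\,ds .\]
We integrate in $t$ and use the definition of $\|G\|_r$ with $\xi=\hat h(s)$. This gives \eqref{Product}:
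\[ \|hG\|_{W^n}^2\lesssim\int_\R\|\hat h(s)G\|_{W^n}^2\frac{ds}{w(s)}\le\|G\|_r^2\|h\|_{W^n}^2 .\]

Now let $F\in M_n(\Ha)$, and let $h\in W^n$ have compact support. Put $\psi_k=\phi_{k-1}+\phi_k+\phi_{k+1}$, so that $\psi_k\phi_k=\phi_k$. For independent random signs $\epsilon_k$ let $m=\sum_k\epsilon_k\psi_k$. By \eqref{Smooth}, multiplication by $m$ is bounded on $W^n$, uniformly in the signs. The functions $v_k=(\psi_kh)(\phi_kF)$ vanish for all but finitely many $k$, and
\[ hF=\sum_k\psi_kv_k=\E\Bigl[m\sum_k\epsilon_kv_k\Bigr].\]
Using \eqref{Product} and the orthogonality of the signs, we get, with all norms of functions taken in $W^n$,
\[ \|hF\|^2\lesssim\E\Bigl\|\sum_k\epsilon_kv_k\Bigr\|^2=\sum_k\|v_k\|^2\lesssim\|F\|_{M_n(\Ha)}^2\sum_k\|\psi_kh\|^2 .\]
The last sum equals $\E\|mh\|^2\lesssim\|h\|^2$. The estimate extends to all $h\in W^n$, because compactly supported functions are dense and convergence in $W^n$ implies pointwise convergence.
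\end{proof}

\end{document}
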